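\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\e{{\epsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{cor}[remark]{Corollary}
\newtheorem{proposition}[remark]{Proposition}

\begin{document}
\title[Optimal a-priori bounds for the 1-d cubic NLS]{Optimal local in time a-priori bounds for the 1-d cubic NLS in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing and the defocusing cubic Nonlinear Schr\"odinger equation on the line. For $-\frac12<s<0$ we determine the best constant in the a-priori $H^s$ bound, as a function of both the size of the data and the length of the time interval, up to a factor depending only on $s$. We also prove a-priori bounds in the homogeneous space $\dot H^s$, with the optimal growth rates $t^{|s|(1+2s)/2}$ in the defocusing case and $t^{2|s|/3}$ in the focusing case.
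\end{abstract}
\maketitle

\section{Introduction}

The cubic Nonlinear Schr\"odinger equation (NLS) on the real line
\begin{equation}\label{nls}
iu_t+u_{xx}=\pm2|u|^2u,\qquad u(0)=u_0
\end{equation}
describes the envelope of a weakly nonlinear wave packet. Here and below the upper sign is the defocusing one. The equation is completely integrable, being the compatibility condition for the Lax pair
\begin{equation}\label{lax}
\psi_x=\Big(-\frac{iz}2\sigma_3+Q\Big)\psi,\qquad
\psi_t=\Big(-\frac{iz^2}2\sigma_3+zQ+i\sigma_3(Q_x-Q^2)\Big)\psi,
\end{equation}
where $\sigma_3=\diag(1,-1)$ and $Q=\left(\begin{smallmatrix}0&u\\ \pm\bar u&0\end{smallmatrix}\right)$. It has the scaling symmetry $u\to\lambda u(\lambda^2t,\lambda x)$, for which $\dot H^{-\frac12}$ is critical.

We denote by $C_s(M,T)$ the best constant in the a-priori bound
\[
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s},\qquad \|u_0\|_{H^s}\le M,
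\]
and by $\dot C_s(M,T)$ the corresponding constant for $\dot H^s$. Koch and Tataru~\cite{KT07} proved that for $s\ge-\frac16$ and each $M$ there is a $T>0$ with $C_s(M,T)<\infty$. Christ, Colliander and Tao~\cite{CCT} obtained this independently for $s>-\frac1{12}$, and the range was extended to $s\ge-\frac14$ in \cite{KT12}. Using integrability, Koch--Tataru~\cite{KT18} and Killip--Vi\c san--Zhang~\cite{KVZ} reached all $s>-\frac12$. By \cite[Theorem 1.3]{KVZ}, for both signs,
\begin{equation}\label{kvz}
C_s(M,T)\lesssim 1+M^{\frac{2|s|}{1+2s}},\qquad -\tfrac12<s<0 .
\end{equation}
For $s\le-\frac12$ the constant is infinite because of norm inflation, see \cite{Ki,HKV}. Harrop-Griffiths, Killip and Vi\c san~\cite{HKV} proved that the flow extends continuously to $H^s$ for $s>-\frac12$, so it suffices to consider Schwartz solutions, as we do from now on.

Thus the range of $s$ is settled, and the remaining question is how $C$, $M$ and $T$ are related. In effect the results above control the norm
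\[
\|u\|_{H^s_\lambda}^2=\int(\lambda^2+\xi^2)^s|\hat u(\xi)|^2d\xi
\]
for $\lambda$ so large that the rescaled data is small. This norm does not distinguish between the frequencies below $\lambda$. That is the source of the power of $M$ in \eqref{kvz}, as is also noted by Ifrim, Martinez and Tataru~\cite{IMT}. The bound \eqref{kvz} does not improve as $T\to0$, and it gives no information on $\dot C_s$. In this article we find both constants. They are expressed in terms of the scale invariant time
\[
\tau=M^{\frac4{1+2s}}T .
\]

\begin{theorem}\label{main}
Let $-\frac12<s<0$ and $M,T>0$. In the defocusing case
\[
C_s(M,T)\approx1+\min\big\{M^{\frac1{1+s}},\ \tau^{\frac12+s}\big\}^{|s|},\qquad
\dot C_s(M,T)\approx1+\tau^{(\frac12+s)|s|}.
\]
In the focusing case
\[
C_s(M,T)\approx1+\min\big\{M^{\frac2{1+2s}},\ \tau^{\frac23}\big\}^{|s|},\qquad
\dot C_s(M,T)\approx1+\tau^{\frac23|s|}.
\]
The implicit constants depend only on $s$.
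\end{theorem}

In particular the a-priori bound holds with a constant independent of $M$ up to the time $T=M^{-4/(1+2s)}$, and for large $M$ this time scale is optimal. In the focusing case \eqref{kvz} is sharp\footnote{The arXiv version of \cite[Corollary 1.2]{KT18} displays the bound $M+M^{(1+4s)/(1+2s)}$ for $\|u(t)\|_{H^s}$. The rescaling described there gives $M+M^{1/(1+2s)}$, in agreement with \eqref{kvz}.} once $T\ge M^{-1/(1+2s)}$.

\begin{remark}
Since $\dot C_s(M,T)\to\infty$ as $T\to\infty$ for every $M$, no conserved quantity is equivalent to the $\dot H^s$ norm, even for small data. Conservation laws account for the first entry in each minimum. The main work is in the second entry, which depends on the dynamics.
\end{remark}

We set
\[
\gamma=1+2s,\qquad \beta=\frac\gamma{2-\gamma},\qquad 0<\beta<\gamma<1 .
\]
Then $\frac1{1+\beta}=\frac12+|s|$, so that $L^{1+\beta}\subset\dot H^s$. The proof uses two quantities. The first is a truncated version of the Sobolev norm. For $0<\mu<1$ let
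\[
[u]_\mu=\sum_{J\text{ dyadic},\ |J|\le1}|J|^{-\mu}\min(|u_J|,1)^2,\qquad u_J=\int_Ju\,dx .
\]
The second comes from the time equation in \eqref{lax} at $z=0$. Let $V(x)$ be its transfer matrix from $t=0$ to $t=1$ at the point $x$, and let $\zeta=V_{12}$. Under the gauge equivalence of \cite{ZT}, $|\zeta|$ measures the displacement of the associated Heisenberg spin. We put
\[
B=[u(0)]_\beta+[u(1)]_\beta+\int\min(|\zeta|,1)^2dx .
\]
Roughly, $B$ counts the unit intervals on which the evolution of the low frequencies is not perturbative. The low frequency part of the argument is

\begin{proposition}\label{plow}
For both signs and all $0\le\lambda\le1$ we have
\[
\|u(1)\|_{H^s_\lambda}\lesssim(1+B)^{|s|}\big(\|u_0\|_{H^s_\lambda}+B^{\frac12}\big)+[u(1)]_\gamma^{\frac12}.
\]
\end{proposition}

The bound for $B$ depends on the sign.

\begin{proposition}\label{pdef}
In the defocusing case, if $\|u_0\|_{H^s}\le R$ then
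\[
B+\sup_{t\in\R}\,[u(t)]_\gamma\lesssim R^2 .
\]
\end{proposition}

\begin{proposition}\label{pfoc}
In the focusing case let $\|u_0\|_{H^s}\le R$. If $R\le1$ then $B+[u(1)]_\gamma\lesssim R^2$. If $R\ge1$ and $\kappa=R^{2/(3\gamma)}$ then
\[
B\lesssim\kappa^{2+\beta},\qquad[u(1)]_\gamma\lesssim\kappa^{2+\gamma}.
\]
\end{proposition}

Finally we need examples.

\begin{proposition}\label{pex}
For each large even integer $n$ there is a Schwartz solution with $\|u(t_n)\|_{H^s}\gtrsim n$, where

a) $\|u_0\|_{\dot H^s}\lesssim n^{1+s}$ and $t_n=n^{-2}$ in the defocusing case,

b) $\|u_0\|_{\dot H^s}\lesssim n^{1+2s}$ and $t_n=\pi n^{-1}$ in the focusing case.
\end{proposition}

The paper is organized as follows. In Section~\ref{sdyad} we study the energies $[u]_\mu$, and in Section~\ref{strans} we compare them with the transmission coefficient. The four Propositions are proved in Sections~\ref{slow}--\ref{sex}, in the order stated.

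We end this section by deducing Theorem~\ref{main}. Let $0\le\lambda\le1$ and $R=\|u_0\|_{H^s_\lambda}$, so that $\|u_0\|_{H^s}\le R$. In the defocusing case Propositions~\ref{plow} and \ref{pdef} give
\[
\|u(1)\|_{H^s_\lambda}\lesssim R(1+R^2)^{|s|}.
\]
In the focusing case we get the bound $R$ if $R\le1$. If $R\ge1$ then $R^2=\kappa^{3\gamma}\le\kappa^{2+\beta}$, and hence
\[
\|u(1)\|_{H^s_\lambda}\lesssim\kappa^{\frac{2+\beta}{1+\beta}}+\kappa^{1+\frac\gamma2}\lesssim\kappa^{2-\frac\gamma2}=R\cdot R^{\frac{8|s|}{3\gamma}}.
\]
By time reversal we may consider $t>0$. Rescaling the time $t$ to $1$ turns $H^s$ into $H^s_{\sqrt t}$ and preserves $\dot H^s=H^s_0$, while the norms are multiplied by $t^{\gamma/4}$. Thus $R\le\tau^{\gamma/4}$. This proves the upper bounds for $\dot C_s$, and for $T\le1$ it bounds $C_s$ by the second entry of each minimum. The bound by the first entry is \eqref{kvz} in the focusing case. In the defocusing case it follows from Proposition~\ref{pdef} and \eqref{hs} below. For $T\ge1$ only the first entry matters.

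For the lower bounds let $X$ be the minimum in the Theorem, which we may assume to be large. Take $n\approx cX$ in the defocusing case and $n\approx cX^{1/2}$ in the focusing case, with $c$ small. Let $M_n$ be the bound for $\|u_0\|_{\dot H^s}$ in Proposition~\ref{pex}, and rescale that solution by the factor $r=(M/M_n)^{2/\gamma}$. The first entry of the minimum ensures that $r\ge1$, and the second one that $r^{-2}t_n\le T$. The new data has size at most $M$, and the $H^s$ norm grows at least by the factor
\[
\|u(t_n)\|_{H^s}/\|u_0\|_{\dot H^s}\gtrsim n/M_n\approx X^{|s|}.
\]
In $\dot H^s$ the condition $r\ge1$ is not needed, so the first entry can be dropped. The Theorem follows.

\section{The dyadic energies}\label{sdyad}

In this section and the next $u\in L^1\cap L^\infty$ is a function of $x$ only. Unless stated otherwise $I,J$ are dyadic intervals of length at most $1$, and $k\ge1$ is a dyadic number. We write $x_J$ for the left endpoint of $J$, and $J^-,J^+$ for its left and right halves. The Haar characterization of $H^s$ for $|s|<\frac12$, see \cite{Tr}, together with scaling gives
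\begin{equation}\label{haar}
\|u\|_{H^s_\lambda}^2\approx\sum_{|J|\le1/\lambda}|J|^{-1-2s}|u_J|^2,\qquad-\tfrac12<s<0,\quad\lambda\ge0,
\end{equation}
where long dyadic intervals are allowed.

\begin{lemma}\label{lcz}
For $0<\mu<1$ we have
\[
[u]_\mu\approx\inf_{u=v+w}\|v\|_{H^{(\mu-1)/2}}^2+\|w\|_{L^{1+\mu}}^{1+\mu}.
\]
The infimum is attained up to a constant by a decomposition which does not depend on $\mu$ and satisfies $|u_I|\le1+|w_I|$ for $|I|=1$.
\end{lemma}

\begin{proof}
We have $[v+w]_\mu\le2[v]_\mu+2[w]_\mu$, and $[v]_\mu$ is bounded by \eqref{haar}. With $\mathcal M$ the maximal operator,
\[
[w]_\mu\le\int\sum_kk^{1+\mu}\min(\mathcal Mw/k,1)^2dx\lesssim\int(\mathcal Mw)^{1+\mu}dx\lesssim\|w\|_{L^{1+\mu}}^{1+\mu}.
\]

For the converse we use a Calder\'on--Zygmund decomposition. Call $I$ bad if it contains some $J$ with $|u_J|>1$. There are finitely many bad intervals, and $\sum_{\rm bad}|I|^{-\mu}\lesssim[u]_\mu$. Let $\mathcal L$ consist of those halves of bad intervals which are not bad, and set
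\[
w=\sum_{J\in\mathcal L}u_J|J|^{-1}1_J,\qquad v=u-w .
\]
Then $\|w\|_{L^{1+\mu}}^{1+\mu}\le\sum_{\mathcal L}|J|^{-\mu}\lesssim[u]_\mu$. If $I$ is bad then $v_I=0$. Otherwise $|u_I|\le1$, and either $w_I=0$ or $I\subset J\in\mathcal L$ and $|w_I|\le|I|/|J|$. Since $\sum_{I\subset J}|I|^{2-\mu}|J|^{-2}\lesssim|J|^{-\mu}$, the bound for $v$ follows from \eqref{haar}.
\end{proof}

Consequently a translation changes $[u]_\mu$ at most by a constant factor. Also, since $L^{1+\mu}\subset H^{(\mu-1)/2}$,
\begin{equation}\label{hs}
\|u\|_{H^{(\mu-1)/2}}\lesssim[u]_\mu^{\frac12}+[u]_\mu^{\frac1{1+\mu}}.
\end{equation}

Next we introduce local norms. We identify $u$ with the family $(u_J)$, and define $[c]_\mu$ for any family $c=(c_J)$ by the same formula. For a parameter $0<\alpha<\mu$ let
\[
\|c\|_I^2=\sum_{J\subset I}\Big(\frac{|I|}{|J|}\Big)^\alpha|c_J|^2,\qquad c_I^*=\sum_{J\subset I}|c_J|^2 .
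\]
From Section~\ref{slow} on, $\|\cdot\|_I$ is taken with $\alpha=\beta/2$. Summing geometric series over the ancestors of each interval we obtain
\begin{equation}\label{seq}
\sum_I|I|^{-\mu}\min(\|c\|_I,1)^2\lesssim[c]_\mu,\qquad\|c^*\|_I\lesssim\|c\|_I^2 .
\end{equation}
We call $I$ \emph{small} if $\|u\|_I\le\delta$, where $\delta=\delta(\alpha)$ is a small constant. Subintervals of small intervals are small, and so are all sufficiently short intervals. We set
\[
N_I=\sum_{J\subset I}\min(\|u\|_J,1)^2 .
\]
An interval $I$ which is not small is the union of its maximal small subintervals, and there are $O(N_I)$ of them. By \eqref{seq},
\begin{equation}\label{nsum}
\sum_I|I|^{-\mu}N_I\lesssim[u]_\mu .
\end{equation}

Let $G(y,x)$ be the transfer matrix from $x$ to $y$ for $\psi'=Q\psi$. It belongs to $SU(1,1)$ in the defocusing case and to $SU(2)$ in the focusing case. We write $G_J$ for the transfer matrix across $J$, and
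\[
g_J=\|G_J-1\|,\qquad\cE_k=k\int\min(|G_{21}(x+k^{-1},x)|,1)^2dx .
\]
The next lemma is a dyadic form of the Young integration argument.

\begin{lemma}\label{lyoung}
a) If $I$ is small then
\[
\|g\|_I+\sup_{x\in I}\|G(x,x_I)-1\|\lesssim\|u\|_I,\qquad\|G_I-1-Q_I\|\lesssim\|u\|_I^2 .
\]

b) For $0<\mu<1$ we have $[u]_\mu\lesssim\sum_kk^\mu\cE_k$.
\end{lemma}

\begin{proof}
a) We iterate the identity
\[
G_J-1=(G_{J^+}-1)+(G_{J^-}-1)+(G_{J^+}-1)(G_{J^-}-1).
\]
Since $G_J=1+Q_J+O(|J|^2)$ as $|J|\to0$, this yields
\begin{equation}\label{tel}
\|G_J-1-Q_J\|\le g_J^* .
\end{equation}
By \eqref{seq} we get $\|g\|_I\le\|u\|_I+C\|g\|_I^2$. If $u$ is replaced by $ru$, $0\le r\le1$, then $\|g\|_I$ is finite and continuous in $r$. Hence $\|g\|_I\le2\|u\|_I$. The interval $[x_I,x)$ is a disjoint union of dyadic intervals of distinct lengths, and $g_J\le(|J|/|I|)^{\alpha/2}\|g\|_I$. This bounds $G(x,x_I)-1$.

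b) Let $b_J=|(G_J)_{21}|$, and suppose that $\|b\|_I\le\frac12$. For $J\subset I$ we have $(G_J)_{11}=\omega_J+O(b_J^2)$, where $\omega_J$ is the phase of this entry. From $G_J=G_{J^+}G_{J^-}$ we obtain
\[
|\omega_J-1|\le|\omega_{J^+}-1|+|\omega_{J^-}-1|+C(b_J^2+b_{J^+}^2+b_{J^-}^2).
\]
As $\omega_J=1+O(|J|^2)$ for $|J|\to0$, iteration gives $|\omega_J-1|\lesssim b_J^*$. Thus $g_J\lesssim b_J+b_J^*$ and $\|g\|_I\lesssim\|b\|_I$. Now \eqref{tel} shows that $|u_I|\lesssim\|b\|_I$. It follows that $\min(|u_I|,1)\lesssim\min(\|b\|_I,1)$ for every $I$, and $[u]_\mu\lesssim[b]_\mu$ by \eqref{seq}. It remains to average over the translates $u(\cdot+h)$, $0\le h\le1$.
\end{proof}

\section{The transmission coefficient}\label{strans}

We refer to \cite{FT} for the basic scattering theory. For $z=\xi+i\eta$, $\eta\ge0$, let $\psi\sim e^{-izx/2}e_1$, $x\to-\infty$, be the Jost solution of the first equation in \eqref{lax}. The inverse transmission coefficient
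\[
a(z;u)=\lim_{x\to\infty}e^{izx/2}\psi_1(x)
\]
is holomorphic in the upper half plane, continuous up to the boundary, and tends to $1$ at infinity. It is conserved by \eqref{nls}. We set
\[
m=\frac{\psi_2}{\psi_1},\qquad\rho=\frac{|\psi_2|^2}{|\psi_1|^2\mp|\psi_2|^2},\qquad K(\kappa;u)=\pm\log|a(i\kappa;u)| .
\]
We have $(|\psi_1|^2\mp|\psi_2|^2)'=\eta(|\psi_1|^2\pm|\psi_2|^2)$. Hence $|m|<1$ in the defocusing case, $\rho\ge0$ in both cases, and for $\eta>0$
\begin{equation}\label{dens}
\partial_x\log(|\psi_1|^2\mp|\psi_2|^2)=\eta(1\pm2\rho),\qquad\pm\log|a(z)|=\eta\int\rho\,dx .
\end{equation}
The idea of comparing $\log|a(i)|$ with the oscillation of the transfer matrix at $z=0$ is due to Bessonov and Denisov~\cite{BD}. We need the following elementary versions of it.

\begin{lemma}\label{llower}
For both signs, $z=i\kappa$ and $x<y$ we have
\begin{equation}\label{geo}
\min(|G_{21}(y,x)|,1)\lesssim\sqrt{\rho(x)}+\sqrt{\rho(y)}+\kappa\int_x^y\sqrt{\rho(1\pm\rho)} .
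\end{equation}
Moreover $[u]_\mu\lesssim\sum_kk^\mu K(k;u)$ for $0<\mu<1$.
\end{lemma}

\begin{proof}
The matrices $G$ act on $m$ by isometries of the metric $|dm|/(1\mp|m|^2)$ on the disc, respectively the sphere. Denote the distance by $d$. Then $d(0,m)\lesssim\sqrt\rho$ and $\min(|G_{21}|,1)\lesssim d(0,G\cdot0)$. We have $m'=-\kappa m\pm\bar u-um^2$, and $G$ is the flow of the last two terms. Therefore the curve $y\mapsto G(y,x)^{-1}\cdot m(y)$ has speed
\[
\frac{\kappa|m|}{1\mp|m|^2}=\kappa\sqrt{\rho(1\pm\rho)},
\]
and \eqref{geo} is the triangle inequality. For $y=x+\kappa^{-1}$ it implies
\[
\min(|G_{21}|,1)^2\lesssim\rho(x)+\rho(y)+\kappa\int_x^y\rho .
\]
So $\cE_k\lesssim K(k;u)$ by \eqref{dens}, and we apply Lemma~\ref{lyoung}(b).
\end{proof}

\begin{lemma}\label{lupper}
In the defocusing case
\[
K(k;u)\lesssim\sum_{|I|=1/k}N_I,
\]
and $|m(x,ik)|\le\frac34$ if $x$ is the right endpoint of a small interval of length $1/k$. In the focusing case, if all intervals of length $1/k$ are small, then $K(k;u)\lesssim\sum_{|I|=1/k}\|u\|_I^2$.
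\end{lemma}

\begin{proof}
Let $I$ be small, $|I|\le1/k$ and $\e=\|u\|_I$. The transfer matrix across $I$ at $z=ik$ is $T=G_IY$, where $Y$ is the transfer matrix of $Y'=\frac k2G^{-1}\sigma_3GY$ with $G=G(x,x_I)$. By Lemma~\ref{lyoung}(a) the matrix $G^{-1}\sigma_3G-\sigma_3$ is $O(\e)$ off the diagonal and $O(\e^2)$ on it. Hence
\[
|T_{11}|=e^{k|I|/2}+O(\e^2),\quad|T_{22}|=e^{-k|I|/2}+O(\e^2),\quad|T_{12}|+|T_{21}|\lesssim\e .
\]
Now let $I=[j/k,(j+1)/k)$, $m_j=m(j/k)$ and $\e_j=\min(\|u\|_I,1)$. If $I$ is small and $|m_j|\le1$, it follows that
\begin{equation}\label{cone}
|m_{j+1}|\le\tfrac12|m_j|+C\e_j,
\end{equation}
so $|m_{j+1}|\le\frac34$. Also, the increment of $\log|\psi_1|-kx/2$ across $I$ is $O(\e_j^2+\e_j|m_j|)$. In the focusing case $|m_j|\le1$ for all $j$ by induction from $-\infty$. In the defocusing case $|m_j|<1$ always holds. If then $I$ is not small, \eqref{cone} is trivial with a larger $C$, and the increment is at most $CN_I$, since $I$ splits into $O(N_I)$ small intervals. In both cases $\sum|m_j|^2\lesssim\sum\e_j^2$, and we add up the increments.
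\end{proof}

Combining these lemmas with \eqref{nsum}, \eqref{haar} and the conservation of $a$ we obtain

\begin{cor}\label{ccons}
In the defocusing case, for all $t$,
\[
[u(t)]_\gamma\approx\sum_kk^\gamma K(k;u_0)\lesssim\|u_0\|_{H^s}^2 .
\]
\end{cor}

\section{The low frequencies}\label{slow}

Here we prove Proposition~\ref{plow}. We will see that at low frequency $u(1)$ is essentially $u_0$ times a phase of total variation $O(B)$. Such phases are handled by

\begin{lemma}\label{lbv}
If $|\omega|\le1$ and $\omega$ has total variation at most $B$, then
\[
\|\omega f\|_{H^s_\lambda}\lesssim(1+B)^{|s|}\|f\|_{H^s_\lambda},\qquad\lambda\ge0 .
\]
\end{lemma}

\begin{proof}
By duality it suffices to prove the bound in $\dot H^\sigma$, $\sigma=|s|$. We have $|\omega(x+h)-\omega(x)|\lesssim\min(1,|h|\mathcal M\omega'(x))$. The Gagliardo form of the norm then gives
\[
\|\omega f\|_{\dot H^\sigma}^2\lesssim\|f\|_{\dot H^\sigma}^2+\int(\mathcal M\omega')^{2\sigma}|f|^2dx .
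\]
We conclude using $\|\mathcal M\omega'\|_{L^{1,\infty}}\lesssim B$, H\"older's inequality in Lorentz spaces, and the embedding $\dot H^\sigma\subset L^{2/(1-2\sigma),2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plow}]
We use superscripts $0,1$ for the two times, and set $q=1+\beta$. After a translation we may assume that $\sum_{n\in\mathbb Z}\min(|\zeta(n)|,1)^2\le B$. For $I=[n,n+1)$ let
\[
\e_n=\min\big(1,\ \|u^0\|_I+\|u^1\|_I+|\zeta(n)|+|\zeta(n+1)|\big).
\]
By \eqref{seq} we have $\sum\e_n^2\lesssim B$. Let $\omega_n$ be the phase of $V_{11}(n)$, or $1$ if this entry vanishes. Let $y_n=\omega_n\zeta(n)$ if $|\zeta(n)|\le1$, and $y_n=0$ otherwise.

The compatibility of \eqref{lax} at $z=0$ means that
\[
G^1_IV(n)=V(n+1)G^0_I .
\]
Suppose that $\e_n\le\delta$. As $V$ belongs to the same group as $G$, its diagonal entries at $n$ are $\omega_n+O(\e_n^2)$ and $\bar\omega_n+O(\e_n^2)$, and similarly at $n+1$. By Lemma~\ref{lyoung}(a) the first row of the identity reads
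\[
\omega_n=\omega_{n+1}+O(\e_n^2),\qquad\zeta(n)+u^1_I\bar\omega_n=\omega_{n+1}u^0_I+\zeta(n+1)+O(\e_n^2).
\]
Let $w^0,w^1$ be as in Lemma~\ref{lcz}. We conclude that for all $n$
\[
|\omega_{n+1}-\omega_n|\lesssim\e_n^2,\qquad u^1_I=\omega_n^2u^0_I+(y_{n+1}-y_n)+r_n,\qquad|r_n|\lesssim\e_n^2+|w^0_I|+|w^1_I| .
\]
Indeed, for $\e_n>\delta$ this follows from $|u_I|\le1+|w_I|$.

We view these sequences as step functions, and write $Ef$ for the function equal to $f_I$ on each unit interval $I$. By \eqref{haar},
\[
\|f-Ef\|_{H^s_\lambda}\lesssim\|f\|_{H^s}\le\|f\|_{H^s_\lambda}.
\]
Lemma~\ref{lbv} bounds $\omega^2Eu^0$ by $(1+B)^{|s|}\|u_0\|_{H^s_\lambda}$. The other two parts of $Eu^1$ satisfy
\[
\|y(\cdot+1)-y\|_{\dot H^s}\lesssim\|y\|_{L^2}\lesssim B^{\frac12},\qquad\|r\|_{\dot H^s}\lesssim\|r\|_{L^q}\lesssim B^{\frac1q}.
\]
Finally Lemma~\ref{lcz} gives
\[
\|u^1-Eu^1\|_{H^s_\lambda}\lesssim\|v^1\|_{H^s}+\|w^1\|_{L^q}\lesssim[u^1]_\gamma^{\frac12}+B^{\frac1q}.
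\]
Since $\frac1q=\frac12+|s|$, the proof is complete.
\end{proof}

\section{The defocusing flow}\label{sdef}

In view of Corollary~\ref{ccons}, to prove Proposition~\ref{pdef} it remains to show that
\begin{equation}\label{zdef}
\int\min(|\zeta|,1)^2dx\lesssim R^2 .
\end{equation}
We use only the solution at the times $0$ and $1$, together with analyticity in $z$. We denote by $\cP$ the Poisson extension to the upper half plane, and set $h_+=\max(h,0)$. For $h\ge0$ the mean of $\cP h$ over the half disc $|z|<L$ is $O(\cP h(iL))$.

For $X=(t,x)$ let $\theta=(zx+z^2t)/2$. The left and right Jost solutions
\[
\psi^-=e^{-i\theta}a^-\binom1{m^-},\qquad\psi^+=e^{i\theta}a^+\binom{m^+}1
\]
solve both equations in \eqref{lax}. Here $a^-$ and $a^+$ are the coefficients $a$ of the restrictions of $u(t)$ to $(-\infty,x)$ and $(x,\infty)$. We have $|a^\pm|\ge1$, $|m^\pm|<1$ and
\[
a=\det(\psi^-,\psi^+)=a^-a^+d,\qquad d=1-m^-m^+ .
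\]
For each $X$ the functions $\log|a^\pm|$ and $\log|d|$ are bounded and harmonic, so they are the Poisson extensions of their boundary values. For two points $X_0,X_1$ we introduce the Green's function
\begin{equation}\label{green}
\cG(X_0,X_1)=\frac{\psi^-_1(X_0)\psi^+_2(X_1)}a=e^{i(\theta_1-\theta_0)}\frac{a^-(X_0)}{a^-(X_1)d(X_1)} .
\end{equation}

For real $z$ the vector $\psi^\sharp=(\bar\psi_2,\bar\psi_1)$ solves \eqref{lax} whenever $\psi$ does, and $\psi^-=a\psi^{+\sharp}+c\psi^+$ with $c$ independent of $X$ and $|a|^2-|c|^2=1$. Substituting this relation for $\psi^-$ on both sides one verifies that
\begin{equation}\label{jump}
S(X_0,X_1):=\cG+\overline{m^-(X_0)m^+(X_1)\cG}=\frac{\psi_1^-(X_0)\overline{\psi_1^-(X_1)}+\psi_1^+(X_0)\overline{\psi_1^+(X_1)}}{|a|^2}.
\end{equation}
It follows that
\begin{equation}\label{jumpb}
2|S(X_0,X_1)|\le S(X_0,X_0)+S(X_1,X_1),\qquad S(X,X)=\operatorname{Re}\frac{1+m^-m^+}{1-m^-m^+}.
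\end{equation}

One may think of $\log|a^-(X,\xi)|$ as the mass at frequency $\xi$ which lies to the left of $X$. The next lemma says that little mass at frequency $|\xi|\ll L$ can travel the distance $L$ in unit time.

\begin{lemma}\label{lspeed}
There is an absolute constant $\e_0>0$ with the following property. Let $L\ge2$, $|t_1-t_0|\le1$, $x_1-x_0\ge4L$ and $|m^-(X_j,iL)|\le\frac34$ for $j=0,1$. Set
\[
h=\log\Big|\frac{a^-(X_0)}{a^-(X_1)d(X_1)}\Big|,\qquad H=1+\cP h_+(iL).
\]
If $H\le\e_0L^2$ then $\int_{|\xi|\le L/8}h_+\,d\xi\lesssim L\log L$.
\end{lemma}

\begin{proof}
Let $F=\cG(X_0,X_1)$ in the upper half plane, and
\[
F(z)=-\overline{\big(m^-(X_0)m^+(X_1)\cG\big)(\bar z)}
\]
in the lower one. By \eqref{green},
\[
|F(z)|\le e^{h(\xi+i|\eta|)-L|\eta|},\qquad|z|<L .
\]
By \eqref{jump} the jump of $F$ across $\R$ is $S=S(X_0,X_1)$. The functions $S(X_j,X_j)$ are positive and their harmonic extensions are $O(1)$ at $iL$. So \eqref{jumpb} gives $\|S\|_{L^1(-L,L)}\lesssim L$. Let $\Phi$ be the Cauchy integral of $S1_{[-L,L]}$. Then $F-\Phi$ is holomorphic in the disc $|z|<L$, and $f=\log_+|F-\Phi|$ is continuous and subharmonic there. With $l(z)=1+\log(L/|\eta|)$ we have
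\begin{equation}\label{fa}
f(z)\le\big(h(\xi+i|\eta|)-L|\eta|\big)_++Cl(z).
\end{equation}
Conversely, on $(-L,L)$ we have
\begin{equation}\label{fb}
h\le f+p,\qquad p(\xi)=\log(1+|\Phi(\xi+i0)|).
\end{equation}
The weak type $(1,1)$ bound for the Hilbert transform shows that for $0<\eta\le L$
\[
\cP p(z)\le\int_0^\infty\min\Big(1,\frac{CL}{\eta y}\Big)\frac{dy}{1+y}\lesssim l(z).
\]
In particular $\int_{-L}^Lp\lesssim L$. Thus it suffices to prove that $f\lesssim\log L$ on $[-L/8,L/8]$.

Averaging \eqref{fa} over discs of radius $L/4$ gives $f\le C_0H$ on $[-\frac{3L}4,\frac{3L}4]$. Let $\phi(\xi)=C_0H\phi_0(\xi/L)$, where $\phi_0\ge0$ is a fixed smooth function equal to $0$ for $|\xi|\le\frac18$ and to $1$ for $|\xi|\ge\frac12$. Then $|\nabla\cP\phi|\lesssim H/L$. Let $A$ be the maximum of $f-\phi$ on $[-\frac{3L}4,\frac{3L}4]$. We may assume that $A\ge1$, so it is attained at some $|\xi_0|\le L/2$. Put $r=f(\xi_0)/L$. For small $\e_0$ we have $1/L\le r\le L/8$.

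By \eqref{fb}, $h\le A+\phi+p$ on $[-\frac{3L}4,\frac{3L}4]$. On the half circle $|z-\xi_0|=r$ the rest of the real line contributes at most $CrH/L$ to the Poisson integral of $h$. Hence on this half circle
\[
h(z)\le f(\xi_0)+CrH/L+Cl(z).
\]
We insert this in \eqref{fa} and use the sub-mean value property on the full circle. Since $Lr=f(\xi_0)$, the result is
\[
f(\xi_0)\le\Big(1-\frac2\pi+C\e_0\Big)f(\xi_0)+C\log L .
\]
Therefore $A\le f(\xi_0)\lesssim\log L$.
\end{proof}

\begin{proof}[Proof of \eqref{zdef}]
{\bf Step 1: Regular points.} For an integer $n$ and dyadic $L\ge1$ let
\[
\mathcal N_L(n)=\sum_{t=0,1}\ \sum_{\substack{|I|=1/L\\I\subset[n-3L,n+3L]}}N_I(u(t)).
\]
We call $n$ regular if $\sum_LL^{-1}\mathcal N_L(n)\le1$. By \eqref{nsum} and Corollary~\ref{ccons} we have $\sum_n\sum_LL^{-1}\mathcal N_L(n)\lesssim R^2$. So at most $CR^2$ integers are not regular.

{\bf Step 2: The mass crossing a regular point.} Fix a regular $n$ and let
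\[
\nu=\log|a^-(0,n)|-\log|a^-(1,n)| .
\]
We claim that
\begin{equation}\label{nu}
\cP|\nu|(i)\lesssim1 .
\end{equation}
By exchanging the two times it is enough to consider $\nu_+$.

Let $L$ be large. At each of the two times, at most $\delta^{-2}L$ intervals of length $1/L$ in $[n-3L,n+3L]$ fail to be small. So we can choose right endpoints $x_0\in[n-3L,n-2L]$ and $x_1\in[n+2L,n+3L]$ of intervals of this length which are small for $u(0)$, respectively $u(1)$. By Lemma~\ref{lupper} the points $X_j=(j,x_j)$ satisfy $|m^-(X_j,iL)|\le\frac34$. Let $h$ be as in Lemma~\ref{lspeed}.

For real $z$, the transfer matrix across an interval $U$ and its inverse have norm at most $2|a(z;u1_U)|$. Hence on the real line
\[
|h-\nu|\le e:=\log|a(\cdot\,;u(0)1_{[x_0,n]})|+\log|a(\cdot\,;u(1)1_{[n,x_1]})|+\log\frac2{|d(X_1)|}+C .
\]
Each term is nonnegative, and Lemma~\ref{lupper} gives $\cP e(iL)\lesssim1+\mathcal N_L$.

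We now prove by downward induction on $L\ge L_0$ that
\begin{equation}\label{ind}
\int_{|\xi|\le L/8}\nu_+\,d\xi\le C_1L(\log L+\mathcal N_L).
\end{equation}
This holds for all sufficiently large $L$, since $\nu$ is bounded. If it holds for all $L'>L$ then
\[
\cP\nu_+(iL)\lesssim C_1L\sum_{L'>L}\frac{\log L'+\mathcal N_{L'}}{L'}\lesssim C_1L .
\]
Thus $H\lesssim C_1L$, and $H\le\e_0L^2$ if $L_0$ is large in terms of $C_1$. Lemma~\ref{lspeed} and the bound for $e$ then give \eqref{ind} with a constant which does not depend on $C_1$ or $L_0$. We take that constant as $C_1$. This closes the induction, and summing \eqref{ind} yields \eqref{nu}.

{\bf Step 3: The bound for $\zeta$.} Now let $X_j=(j,n)$, and let $V(z)$ be the transfer matrix of \eqref{lax} from $X_0$ to $X_1$. It is entire in $z$, it satisfies $|V_{12}(\bar z)|=|V_{21}(z)|$, and $V_{12}(0)=\zeta(n)$. Since $V\psi^\pm(X_0)=\psi^\pm(X_1)$, in the upper half plane we have
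\begin{align*}
V_{12}&=m^+(X_1)\cG(X_0,X_1)-m^+(X_0)\cG(X_1,X_0),\\
V_{21}&=m^-(X_1)\cG(X_1,X_0)-m^-(X_0)\cG(X_0,X_1).
\end{align*}
Let $\Sigma(x,z)$ be the sum of the four quantities $|m^\pm|^2/(1-|m^\pm|^2)$ at $(0,x)$ and $(1,x)$. Then $|d|^{-1}\lesssim1+\Sigma$. On the unit half disc $D$ we obtain from \eqref{green}
\[
|V_{12}|+|V_{21}|\lesssim e^{\cP|\nu|}(1+\Sigma)\Sigma^{\frac12}\lesssim e^{\cP|\nu|}\eta^{-3}(1+\eta^2\Sigma)(\eta^2\Sigma)^{\frac12}.
\]
We apply the sub-mean value property to $\log|V_{12}|$ on the unit disc, and use \eqref{nu} and the concavity of the logarithm. This gives
\[
|\zeta(n)|\lesssim(1+\varrho(n))\varrho(n)^{\frac12},\qquad\varrho(x)=\int_D\eta^2\Sigma(x,z)\,d\xi\,d\eta .
\]
By \eqref{dens} and its mirror image for $\psi^+$,
\[
\int\varrho\,dx=4\int_D\eta\log|a|\,d\xi\,d\eta\lesssim K(1;u_0)\lesssim R^2 .
\]
We have shown that $\sum_n\min(|\zeta(n)|,1)^2\lesssim R^2+\sum_n\varrho(n)$. The same holds for every translate of the solution, and averaging gives \eqref{zdef}.
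\end{proof}

\section{The focusing flow}\label{sfoc}

In this section we prove Proposition~\ref{pfoc}. The transfer matrices are now unitary, and $\zeta$ can be estimated directly.

\begin{lemma}\label{lspin}
We have $\int|\zeta|^2dx\lesssim\sup_{0\le t\le1}[u(t)]_\beta$.
\end{lemma}

\begin{proof}
Let $\Psi(t,x)\in SU(2)$ solve \eqref{lax} with $z=0$. The spin $\mathbf s=\Psi^{-1}\sigma_3\Psi$ satisfies
\[
\mathbf s_t=2i(\Psi^{-1}Q\Psi)_x,\qquad\|\mathbf s(1,x)-\mathbf s(0,x)\|=2|\zeta(x)| .
\]
Let $|I|=1$, and let $\chi\in C_0^\infty(I)$ be a translate of a fixed function with integral $1$. By Lemma~\ref{lyoung}(a) the oscillation of $\mathbf s(t)$ on $I$ is $O(N_I(u(t))^{1/2})$. Hence
\[
\sup_I|\zeta|\lesssim\sum_{t=0,1}N_I(u(t))^{\frac12}+\int_0^1\Big\|\int\chi'\Psi^{-1}Q\Psi\,dx\Big\|dt .
\]
The inner integral consists of terms $\int uF$ and their conjugates, where $F$ is bounded and its increment across $J\subset I$ is $O(g_J+|J|)$. For a small $I'\subset I$ we have
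\[
\int_{I'}uF=u_{I'}F(x_{I'})+\sum_{J\subset I'}u_{J^+}\big(F(x_{J^+})-F(x_J)\big)=O(\|u\|_{I'}).
\]
Splitting $I$ into maximal small intervals we get $\int_IuF=O(N_I^{1/2}+N_I)$. As $|\zeta|\le1$, it follows that
\[
\sup_I|\zeta|^2\lesssim\sum_{t=0,1}N_I(u(t))+\int_0^1N_I(u(t))\,dt .
\]
We sum over $I$ using \eqref{nsum}.
\end{proof}

For $R\le1$ the Proposition now follows from \eqref{kvz} and \eqref{haar}. Let $R\ge1$. We enlarge $\kappa$ by a constant factor so that it is dyadic and $R^2\Lambda^{-\gamma}\ll\delta^2$, where $\Lambda=\kappa^3$. By \eqref{kvz} and scaling,
\begin{equation}\label{pert}
\|u(t)\|_{H^s_\Lambda}\lesssim R\lesssim\Lambda^{\frac\gamma2}.
\end{equation}
We apply \eqref{haar}, and use the Cauchy--Schwarz inequality to pass from the scale $1/\Lambda$ to longer intervals. This shows that all intervals of length $1/\Lambda$ are small, and that
\begin{equation}\label{sk}
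\sum_{|J|=1/k}\|u(t)\|_J^2\lesssim\max\big\{\Lambda/k,(\Lambda/k)^\gamma\big\}.
\end{equation}
The same holds for all translates of $u$. By Lemma~\ref{lyoung}(a) and averaging, $\cE_k$ obeys the bound \eqref{sk} too, and
\begin{equation}\label{incr}
\int\|G(x+h,x)-1\|^2dx\lesssim h(\Lambda h)^\gamma,\qquad0<h\le\Lambda^{-1}.
\end{equation}

These bounds suffice for $k\ge\kappa$. To improve them for $k<\kappa$ we show that up to time $1$ most of the mass at frequency $\lesssim\kappa$ stays in a set of controlled size.

\begin{lemma}\label{lconc}
Let $1\le\vartheta\le\kappa^2$ be dyadic. There are $\kappa'\in[\kappa,2\kappa]$ and a set $E$, which is a union of $O(\vartheta^\gamma)$ intervals of length $O(\kappa\vartheta^{(1-\gamma)/2})$, such that at $z=i\kappa'$
\[
\int_{\R\setminus E}\rho(t,x)\,dx\lesssim\kappa\vartheta^{\gamma-1},\qquad0\le t\le1 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1: The initial time.} Let $k=\Lambda/\vartheta\ge\kappa$. By \eqref{haar},
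\[
\sum_{|I|=1/k}\|u_0\|_I^2\lesssim k^{-\gamma}R^2\lesssim\vartheta^\gamma .
\]
Let $E_0$ be the union of the $O(\vartheta^\gamma)$ intervals of length $1/k$ which are not small for $u_0$, and let $f=u_01_{\R\setminus E_0}$. Lemma~\ref{lupper} gives $K(k;f)\lesssim\vartheta^\gamma$ and $K(\Lambda;u_0)\lesssim1$.

Every nonnegative superharmonic function $U$ in the upper half plane satisfies the weak Harnack inequality
\[
\frac1\kappa\int_\kappa^{2\kappa}U(i\eta)\,d\eta\lesssim\frac k\kappa\,U(ik),\qquad k\ge\kappa .
\]
Indeed, by the Riesz representation it is enough to check this for $\eta$, for the Poisson kernel and for the Green's function. We apply it to $-\log|a|$, both for $u_0$ and for $f$. By Chebyshev's inequality and \eqref{dens} there is a $\kappa'\in[\kappa,2\kappa]$ such that
\begin{equation}\label{rhob}
\int\rho\,dx\lesssim\kappa,\qquad\int\tilde\rho\,dx\lesssim\kappa\vartheta^{\gamma-1},
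\end{equation}
where the tilde refers to the potential $f$. The first integral is conserved.

Let $\varphi=\psi/|\psi|$, so that $\rho=|\varphi_2|^2$, and let $d_x=\dist(x,E_0)$. At time $0$ the Wronskian of $\psi$ and $\tilde\psi$ is constant on $[x-d_x,x]$. By \eqref{dens} and \eqref{rhob},
\[
\sqrt{\rho(x)}-\sqrt{\tilde\rho(x)}\le|\det(\varphi,\tilde\varphi)(x)|\le e^{-\kappa'd_x+C\kappa^2}.
\]
Set $\ell=C_1\kappa\vartheta^{(1-\gamma)/2}$ with $C_1$ large. It follows that
\[
\int_{d_x\ge\ell}\rho(0,x)\,dx\lesssim\kappa\vartheta^{\gamma-1}+\vartheta^\gamma e^{-\kappa^2}\lesssim\kappa\vartheta^{\gamma-1}.
\]

{\bf Step 2: Propagation.} Let $E=\{d_x\le3\ell\}$. Choose $0\le\omega\le1$ with $\omega=0$ for $d_x\le\ell$, $\omega=1$ outside $E$, and $|\omega^{(j)}|\lesssim\ell^{-j}$ for $j=1,2$. The second equation in \eqref{lax} gives $\partial_t\log|\psi|^2=-4\kappa'\operatorname{Im}(u\varphi_2\bar\varphi_1)$. Together with \eqref{dens} this yields the local conservation law
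\[
\rho_t=2\partial_x\operatorname{Im}(u\varphi_2\bar\varphi_1),
\]
which is a relative of those in \cite{HKV}. Thus $Y=\int\omega^2\rho\,dx$ satisfies
\[
|Y'|\lesssim\Big|\int uF\,dx\Big|,\qquad F=\omega\omega'\varphi_2\bar\varphi_1,\qquad\|F\|_{L^2}\lesssim\ell^{-1}Y^{\frac12}.
\]
We have $|\varphi_x-Q\varphi|=\kappa'\sqrt{\rho(1-\rho)}$, and therefore
\[
|\varphi(x+h)-G(x+h,x)\varphi(x)|\le\kappa'\int_x^{x+h}\sqrt\rho .
\]
For $0<h\le\Lambda^{-1}$ the bounds \eqref{incr} and \eqref{rhob} then give
\[
\|F(\cdot+h)-F\|_{L^2}^2\lesssim\ell^{-2}\big(h(\Lambda h)^\gamma+\Lambda h^2\big)\lesssim\ell^{-2}h(\Lambda h)^\gamma .
\]
As $2|s|=1-\gamma$, we obtain
\[
\begin{split}
\|F\|_{H^{|s|}_\Lambda}^2&\approx\Lambda^{1-\gamma}\|F\|_{L^2}^2+\int_0^{1/\Lambda}\|F(\cdot+h)-F\|_{L^2}^2\frac{dh}{h^{2-\gamma}}\\
&\lesssim\ell^{-2}\big(\Lambda^{1-\gamma}Y+\Lambda^{-\gamma}\big).
\end{split}
\]
By \eqref{pert} and duality, $|Y'|\lesssim\ell^{-1}(\sqrt{\Lambda Y}+1)$. Since $\ell\lesssim\Lambda$, for $0\le t\le1$ we conclude that
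\[
Y(t)\lesssim Y(0)+\Lambda\ell^{-2}\lesssim\kappa\vartheta^{\gamma-1}.\qedhere
\]
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition~\ref{pfoc}]
Let $0\le t\le1$ and $k<\kappa$. In the integral defining $\cE_k$ we use the trivial bound if $[x,x+k^{-1}]$ meets $E$, and \eqref{geo} otherwise. Lemma~\ref{lconc} gives
\[
\cE_k\lesssim k\kappa\vartheta^{\frac{1+\gamma}2}+\frac{\kappa^3}k\vartheta^{\gamma-1}.
\]
We choose $\vartheta\approx(\kappa/k)^{4/(3-\gamma)}$, which is admissible since $\frac4{3-\gamma}\le2$. Then
\[
\cE_k\lesssim\kappa^2(\kappa/k)^{\frac{3\gamma-1}{3-\gamma}},\qquad\beta-\frac{3\gamma-1}{3-\gamma}=\frac{2(1-\gamma)^2}{(2-\gamma)(3-\gamma)}>0 .
\]
For $k\ge\kappa$ we use the bound \eqref{sk} for $\cE_k$. By Lemma~\ref{lyoung}(b),
\[
[u(t)]_\beta\lesssim\kappa^{2+\beta}+\Lambda\kappa^{\beta-1}+\Lambda^\beta\lesssim\kappa^{2+\beta}.
\]
With Lemma~\ref{lspin} this gives the bound for $B$. Finally, by \eqref{sk} and \eqref{pert},
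\[
[u(t)]_\gamma\lesssim\kappa^{\gamma-\beta}[u(t)]_\beta+\sum_{\kappa\le k\le\Lambda}\Lambda k^{\gamma-1}+\Lambda^\gamma\lesssim\kappa^{2+\gamma}.\qedhere
\]
\end{proof}

\section{The examples}\label{sex}

It remains to prove Proposition~\ref{pex}.

{\bf Case (a).} We use the two mode interaction known from the study of norm inflation, see \cite{Ki}. Fix $\phi\ne0$ with $\hat\phi\in C_0^\infty(-1,1)$, and let
\[
u_0=\e n\,\phi(x)(e^{inx}+e^{2inx}),\qquad\|u_0\|_{\dot H^s}\lesssim n^{1+s}.
\]
We measure errors in the Wiener algebra $\mathcal FL^1$, in which $u_0$ has size $O(\e n)$. For small $\e$ the Picard iteration converges there up to the time $t_n=n^{-2}$, and the terms of degree at least five add up to $O(\e^5n)$. On this time interval
\[
e^{it\partial_x^2}u_0=\e n\phi\,\big(e^{i(nx-n^2t)}+e^{i(2nx-4n^2t)}\big)+O(\e).
\]
Only one cubic interaction reaches the frequencies $|\xi|\le3$. The part of $u(t_n)$ at these frequencies is therefore
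\[
\mp\e^3n(e^{2i}-1)|\phi|^2\phi+O(\e^3+\e^5n).
\]
Fixing a small $\e$ we obtain $\|u(t_n)\|_{H^s}\gtrsim n$.

{\bf Case (b).} We use an $n$-soliton with eigenvalues $i\eta_j$, where $\eta_j=\sqrt{nj}$, $1\le j\le n$. It is periodic in time, and alternates between a narrow peak and a wide profile. Soliton ensembles of this kind were studied by Buckingham, Jenkins and Miller~\cite{BJM} in connection with Talanov focusing. We need only two bounds, which we prove directly. Set
\[
v_j=\binom1{e^{-\eta_jx-i\eta_j^2t}},\qquad\Gamma_{jk}=\frac{v_j^*v_k}{\eta_j+\eta_k},\qquad\Pi(z)=\prod_j\frac{z-i\eta_j}{z+i\eta_j},
\]
\[
D(z)=1-i\sum_{j,k}\frac{v_k(\Gamma^{-1})_{kj}v_j^*}{z+i\eta_j},\qquad u=\sum_{j,k}v_{k,1}(\Gamma^{-1})_{kj}\overline{v_{j,2}} .
\]
By the dressing method, see \cite[Part I, Chapter II]{FT}, $u$ is a Schwartz solution of the focusing equation with $\|u\|_{L^2}^2=2N$, where $N=\sum\eta_j\approx n^2$. Its left Jost solution is $e^{-i\theta}De_1$, and $D(i\eta_j)v_j=0$. At the times $0$ and $t_n=\pi/n$ the vectors $v_j$ are real, and the reflection $x\to-x$ exchanges their components up to a scalar factor. So at these times $u$ is real and even.

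{\bf The time $0$.} At $t=x=0$ all the $v_j$ equal $(1,1)^T$. Hence $D=1+(\Pi-1)P$, where $P$ is the orthogonal projection on this vector. Thus the potential $f=u_01_{(-\infty,0)}$ has
\[
a(z;f)=\tfrac12(1+\Pi(z)).
\]
As $n$ is even, $\Pi(i\kappa)>0$ for $\kappa\notin[\eta_1,\eta_n]$. For $\kappa\in[\eta_1,\eta_n]$ we have $|\Pi(i\kappa)|\le\frac12$, because $\eta_{j+1}/\eta_j\le\sqrt2$. Also $|1-\Pi(i\kappa)|\le2N/\kappa$. Consequently
\[
K(\kappa;f)\lesssim\min(1,N/\kappa),\qquad\kappa>0 .
\]
Let $0<\lambda\le N$ be dyadic, and $\mu=\gamma/4$. Lemma~\ref{llower} applied to $\lambda^{-1}f(\cdot/\lambda)$ bounds its energy $[\cdot]_\mu$ by $C(N/\lambda)^\mu$. By \eqref{hs} and \eqref{haar} it follows that
\[
\sum_{|J|=1/\lambda}|f_J|^2\lesssim(N/\lambda)^{\frac\gamma2}.
\]
For $\lambda>N$ the same sum is at most $\lambda^{-1}\|f\|_{L^2}^2\lesssim N/\lambda$. Using \eqref{haar} for $\dot H^s$, and evenness, we obtain
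\[
\|u_0\|_{\dot H^s}\lesssim N^{\frac\gamma2}\approx n^{1+2s}.
\]

{\bf The time $t_n$.} Let $\mathbf 1=(1,\dots,1)^T$, $C_{jk}=(\eta_j+\eta_k)^{-1}$ and $E=\diag((-1)^je^{-\eta_jx})$. Then $u=\mathbf 1^T(C+ECE)^{-1}E\mathbf 1$. The classical inversion formula for the Cauchy matrix reads $C^{-1}=\Delta C\Delta$, where $\Delta=\diag(d_j)$ and
\[
d_j=(C^{-1}\mathbf 1)_j=2\eta_j\prod_{k\ne j}\frac{\eta_j+\eta_k}{\eta_j-\eta_k}.
\]
Since $d_j$ has the sign $(-1)^j$, the diagonal matrix $W=\Delta E$ is positive. With $A=W^{1/2}CW^{1/2}>0$ and $y=W^{1/2}\mathbf 1$ we have $A_x=-\frac12yy^T$, and
\[
\begin{split}
u&=\mathbf 1^TC^{-1}(C^{-1}+WCW)^{-1}W\mathbf 1\\
&=y^T(1+A^2)^{-1}y=-2\partial_x\tr\arctan A .
\end{split}
\]
This is the analogue of Wadati's formula~\cite{Wa} for mKdV. It shows that
\[
u>0,\qquad\int u\,dx=n\pi,\qquad\int_x^\infty u\le2\tr A(x).
\]
Next we estimate
\[
\frac{|d_j|}{2\eta_j}=\prod_{k\ne j}\frac{(\sqrt j+\sqrt k)^2}{|j-k|}.
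\]
The factors with $k\le4j$ are at most $9j/|j-k|$, and their product is at most $e^{18j}$. The remaining ones are at most $e^{4\sqrt{j/k}}$, and their product is at most $e^{8\eta_j}$. As $j\le\eta_j$, we get
\[
\tr A(27)\le\sum_je^{-\eta_j}\le ne^{-\sqrt n}.
\]
By evenness, $\int_{|x|\le27}u(t_n)\,dx\ge n$ for large $n$. Testing the positive function $u(t_n)$ against a fixed nonnegative bump we conclude that $\|u(t_n)\|_{H^s}\gtrsim n$. This proves Proposition~\ref{pex}, and completes the proof of Theorem~\ref{main}.

\end{document}
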